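\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Every tournament has a subtournament with many distinct scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{score} of a vertex in a tournament is its outdegree. A problem going back to Erd\H os, Faudree and S\'os asks how many distinct degrees one can find in an induced subgraph of a graph with no large clique or independent set. We solve the corresponding problem for tournaments, where no hypothesis is needed: every $n$-vertex tournament has a subtournament with $\Omega(n^{2/3})$ distinct scores. More generally, for $(\log n)^{20}\le m\le n$, some subtournament on at most $m$ vertices has $\Omega\big((m^2\log(en/m))^{1/3}\big)$ distinct scores. Both bounds are tight up to a constant factor.
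\end{abstract}

\section{Introduction}

The \emph{score} of a vertex in a tournament is the number of vertices that it beats. All the scores in a tournament are different precisely when it is transitive. One of the oldest facts in the Ramsey theory of tournaments, due to Stearns \cite{Ste59} and to Erd\H os and Moser \cite{EM64}, is that every $n$-vertex tournament has a transitive subtournament on more than $\log_2 n$ vertices, and that in general this cannot be improved by more than a factor of about two. It is natural to ask how many distinct scores we can find if we no longer insist that all of them be distinct.

For graphs this question has a long history. Cliques and independent sets have only one degree, so one must assume that the size $\hom(G)$ of the largest such set is small. Erd\H os, Faudree and S\'os \cite{Erd92} conjectured that an $n$-vertex graph with $\hom(G)=O(\log n)$ has an induced subgraph with $\Omega(\sqrt n)$ distinct degrees. Bukh and Sudakov \cite{BS07} proved this, and observed that a random graph allows only $O(n^{2/3})$. The gap was closed by Jenssen, Keevash, Long and Yepremyan \cite{JKLY20}, who showed that $n^{2/3}$ is the right order. For larger values of $\hom(G)$ the problem was studied by Narayanan and Tomon \cite{NT18}, and the answer was determined up to a factor of $n^{o(1)}$ by Long and Ploscaru \cite{LP23,LP24}.

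In the tournament version the trivial structures work in our favour, so one can hope for a theorem about \emph{all} tournaments. We know of no earlier work on this version, nor of a place where it was asked in print. Our first result determines the order of magnitude.

\begin{thm}\label{thm:main}
Every $n$-vertex tournament has a subtournament with $\Omega(n^{2/3})$ distinct scores. This is best possible up to a constant factor.
\end{thm}

In fact we can also control the size of the subtournament. Let $f(n,m)$ be the largest $k$ such that every $n$-vertex tournament has a subtournament with at most $m$ vertices and at least $k$ distinct scores.

\begin{thm}\label{thm:all}
Uniformly for $(\log n)^{20}\le m\le n$, we have
\[
f(n,m)=\Theta\Big(\big(m^2\log(en/m)\big)^{1/3}\Big).
\]
\end{thm}

Theorem~\ref{thm:main} is the case $m=n$. The upper bound comes from a random tournament and holds for all $m$. We remark that the formula has order $m$ when $m$ has order $\log n$, which is just where the Stearns--Erd\H os--Moser theorem gives $f(n,m)=\Theta(m)$. Our proof of the lower bound does not reach all the way down to this point.

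\subsection{Notation and basic definitions}

Logarithms are natural unless a base is shown. We assume throughout that $n$ is large, and all implied constants are absolute.

Fix a tournament on a set $V$ of $n$ vertices. We write $\Gamma(u)$ for the set of vertices beaten by $u$, and $d_X(u)=|\Gamma(u)\cap X|$. Let $\Delta(u,v)=\Gamma(u)\triangle\Gamma(v)$. If $u\ne v$ then $\Delta(u,v)$ contains the loser of the edge between them, so it is nonempty. Let $\sigma(u,v)=1$ if $v\in\Gamma(u)$, and $\sigma(u,v)=-1$ otherwise.

A \emph{weighting} is a function $p:V\to[0,1]$. We write $U_p$ for the random set which contains each vertex $v$ independently with probability $p(v)$. Two vertices $u,u'$ \emph{collide} if $d_{U_p}(u)=d_{U_p}(u')$.

\section{Ideas of the proof and previous work}

The basic plan goes back to \cite{BS07}: if $k$ vertices of a random set collide with probability $O(1/k)$ per pair, then they have $\Omega(k)$ distinct degrees. With a uniformly random set the collision probability can be of order $1/\sqrt n$. Jenssen, Keevash, Long and Yepremyan \cite{JKLY20} improved on this by making the weighting itself random. They perturb it by a random combination of the neighbourhoods of the $k$ vertices, each with a coefficient of order $1/\sqrt k$. Two vertices whose neighbourhoods differ in $D$ places then collide with probability about $\sqrt k/D$. If $D=\Omega(n)$ for all pairs, one can take $k$ of order $n^{2/3}$. We also use a random weighting of this kind, but there are three difficulties.

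First, a general tournament need not have many vertices whose neighbourhoods are pairwise far apart. What is true is that only $O(D)$ vertices are within distance $D$ of a given vertex (compare the bounds in terms of $\hom(G)$ in \cite{NT18}). On its own this loses a logarithmic factor, since every scale of $D$ may contribute equally to the number of collisions. To avoid the loss we use the fact that vertices which are close to $u$ must disagree with $u$ about \emph{each other}. So we amplify the perturbation belonging to $u$ on the vertices close to $u$. This already proves Theorem~\ref{thm:main}.

Second, to gain the logarithm in Theorem~\ref{thm:all} we need a much stronger perturbation, which concentrates the weighting on a tiny and unpredictable set of vertices. We must know that this set still distinguishes most pairs. This follows from a \emph{richness} condition, adapted from the one introduced for Ramsey graphs by Kwan and Sudakov \cite{KS20}. We superimpose the two perturbations and expose them separately, using the weaker one for the rare pairs on which the stronger one fails.

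Third, unlike a Ramsey graph, a tournament need not have a large rich part. However, a failure of richness gives two large sets whose scores are easy to keep apart. Sharing $m$ vertices among $J$ such sets gains a factor of $J^{1/3}$, and this pays for repeating the argument inside each of them. (Combining sets with well-separated degrees is also a theme of \cite{LP23}.)

\section{Basic tools}

We start with the one consequence of antisymmetry that drives the proof.

\begin{lem}\label{lem:ball}
Let $u$ be a vertex and let $Y$ be a set of vertices with $|\Delta(u,y)\cap Y|\le t$ for all $y\in Y$. Then $|Y|\le 4t+1$.
\end{lem}

\begin{proof}
Let $A=Y\cap\Gamma(u)$ and $B=Y\setminus\Gamma(u)$. If $A\neq\emptyset$, then some $y\in A$ beats at most half of $A$, so $|A|\le 2t$. If $B\ne\emptyset$, then some $y\in B$ beats at least $(|B|-1)/2$ vertices of $B$, so $|B|\le 2t+1$.
\end{proof}

Next we define the amplified distance. Given a set $Y$ of $N\ge2$ vertices and a parameter $1\le\Lambda\le N^{1/5}$, for $u,v\in Y$ let
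\begin{gather*}
D(u,v)=|\Delta(u,v)\cap Y|,\qquad
\omega(u,v)=\min\big\{\Lambda,(N/D(u,v))^{1/4}\big\},\\
D^*(u,v)=\sum_{x\in\Delta(u,v)\cap Y}\omega(u,x),
\end{gather*}
where $\omega(u,u)=\Lambda$. Note that $\omega\ge1$, so $D^*\ge D$.

\begin{lem}\label{lem:omega}
In this setting, the following hold.
\begin{enumerate}
\item For each $v\in Y$ we have $\sum_{u\in Y}\omega(u,v)^2\le5N$.
\item For each $u\in Y$, at most $64$ vertices $v\in Y$ have $D^*(u,v)<8\Lambda$.
\item Let $u,v$ be independent uniformly random elements of $Y$, and let $\mathcal B$ be any event in the same probability space. Then
\[
\E\left[\one_{\mathcal B}\one_{u\ne v}\frac{N}{D^*(u,v)}\right]=O\left(\Pr(\mathcal B)^{1/5}+\frac{\log N}{\Lambda}\right).
\]
\end{enumerate}
\end{lem}

\begin{proof}
List the vertices $u\ne v$ in increasing order of $D(u,v)$. By Lemma~\ref{lem:ball}, applied to $v$ together with the first $i$ of them, the $i$th has $D(u,v)\ge i/4$. So the sum in part 1 is at most $\Lambda^2+\sum_{i<N}(4N/i)^{1/2}\le5N$.

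Now fix $u$ and list the other vertices as $v_1,v_2,\dots$ in increasing order of $D^*(u,\cdot)$. Let $\tau=D^*(u,v_i)$ and $Y'=\{u,v_1,\dots,v_i\}$. Every $y\in Y'$ has $D(u,y)\le\tau$, and hence $\omega(u,y)\ge\omega_0:=\min\{\Lambda,(N/\tau)^{1/4}\}$. It follows that $|\Delta(u,y)\cap Y'|\le\tau/\omega_0$ for every $y\in Y'$. Lemma~\ref{lem:ball} gives $i\le4\tau/\omega_0$, that is,
\[
D^*(u,v_i)\ge\min\big\{i\Lambda/4,\ (i/4)^{4/5}N^{1/5}\big\}.
\]
For $i\ge64$ this is at least $8\Lambda$, proving part 2.

For part 3, if $v\neq u$ let $I$ be the position of $v$ in the list for $u$, so that
\[
\frac{N}{D^*(u,v)}\le\frac{4N}{I\Lambda}+\Big(\frac{4N}{I}\Big)^{4/5}.
\]
The first term contributes $O((\log N)/\Lambda)$ to the expectation. Since $\Pr(I\le sN)\le s$ for all $s\ge0$, the second contributes $O\big(\int_0^{\Pr(\mathcal B)}s^{-4/5}\,ds\big)=O(\Pr(\mathcal B)^{1/5})$.
\end{proof}

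Our main anticoncentration estimate is a consequence of the Margulis--Russo differentiation formula (see \cite{Rus81}). Say that a family of weightings $(p_t)_{t\in[-1,1]}$ \emph{favours $u$ over $u'$} if each $p_t(v)$ is continuous and piecewise smooth in $t$, is nondecreasing for $v\in\Gamma(u)\setminus\Gamma(u')$, and is nonincreasing for $v\in\Gamma(u')\setminus\Gamma(u)$.

\begin{lem}\label{lem:russo}
Suppose that $(p_t)$ favours $u$ over $u'$, and that $\sum_{v\in\Delta(u,u')}|\frac{d}{dt}p_t(v)|\ge R>0$ for almost all $t$. If $t$ is uniformly random in $[-1,1]$, then $u$ and $u'$ collide in $U_{p_t}$ with probability at most $1/R$.
\end{lem}

\begin{proof}
For fixed $t$, the difference $Z=d_{U_{p_t}}(u)-d_{U_{p_t}}(u')$ is a fixed integer plus $\sum_{v\in\Delta(u,u')}\zeta_v$. Here the $\zeta_v$ are independent and $\{0,1\}$-valued, and $\Pr(\zeta_v=1)$ has derivative $|\frac d{dt}p_t(v)|$. Therefore
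\[
\frac{d}{dt}\big(\Pr(Z\ge0)+\Pr(Z\ge1)\big)
=\sum_{v\in\Delta(u,u')}\Big|\frac{d}{dt}p_t(v)\Big|\Pr\big(Z-\zeta_v\in\{-1,0\}\big)\ge R\Pr(Z=0).
\]
Integrating gives $\int_{-1}^1\Pr(Z=0)\,dt\le2/R$.
\end{proof}

We will also need the following well-known estimate.

\begin{lem}\label{lem:atom}
Let $Z$ be a sum of independent random variables, each taking values in two consecutive integers, and let $s^2>0$ be its variance. Then $\Pr(Z=0)=O(1/s)$.
\end{lem}

\begin{proof}
We have $|\E e^{i\theta Z}|\le\exp(-s^2(1-\cos\theta))$. Integrate over $\theta\in[-\pi,\pi]$.
\end{proof}

Now we turn to richness. Say that a set $Y$ is \emph{$\rho$-rich} if for every $X\subseteq Y$ with $|X|\ge\rho|Y|$, at most $\rho|Y|$ vertices $u\in Y$ have $d_X(u)\le|X|/10$ or $d_X(u)\ge9|X|/10$. Say that a nonempty set $X$ \emph{separates} $Y'$ from $Y''$ if $|d_X(u)-d_X(u')|\ge|X|/10$ for all $u\in Y'$ and $u'\in Y''$. In particular, $Y'$ and $Y''$ are then disjoint.

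\begin{lem}\label{lem:split}
If $Y$ is not $\rho$-rich and $\rho|Y|\ge20$, then there are $X,Y',Y''\subseteq Y$, each of size at least $\rho|Y|/3$, such that $X$ separates $Y'$ from $Y''$.
\end{lem}

\begin{proof}
Let $X$ witness the failure of richness. Suppose first that the set $Y'$ of vertices $u\in Y$ with $d_X(u)\ge9|X|/10$ has size at least $\rho|Y|/2$. The average score in $X$ is less than $|X|/2$, so at least $|X|/3$ vertices $v\in X$ have $d_X(v)\le3|X|/4$. Let these form $Y''$.

Otherwise, at least $\rho|Y|/2$ vertices $u\in Y$ have $d_X(u)\le|X|/10$, and we let these form $Y'$. The same argument for indegrees gives a set $Y''$ of at least $|X|/3$ vertices $v\in X$ with $d_X(v)\ge|X|/4-1\ge|X|/5$.
\end{proof}

Finally, we use the inequalities of Markov, Chebyshev, Hoeffding and Bernstein, and the bounded differences inequality, in their usual forms.

\section{Proof of Theorem~\ref{thm:all}}

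Throughout this section let $L=\log(en/m)\ge1$. The upper bound is a union bound, similar to the one for random graphs in \cite{BS07}.

\begin{proof}[Proof of the upper bound]
Take a uniformly random tournament and let $k=\lceil(12m^2L)^{1/3}\rceil$. Suppose that a set $U$ of at most $m$ vertices has at least $3k$ distinct scores. Choosing one vertex for each of the $k$ largest and $k$ smallest values, we get disjoint $k$-sets $A,B\subseteq U$ with
\[
\sum_{u\in A}d_U(u)-\sum_{u\in B}d_U(u)\ge k^2.
\]
For fixed $U,A,B$, the left side has mean zero. It depends on at most $2km$ edges, and reversing one of them changes it by at most $2$. So the inequality holds with probability at most $\exp(-k^3/(4m))\le e^{-3mL}$. There are at most $(3en/m)^m<e^{3mL}$ choices of $(U,A,B)$, so some tournament has no such $U$.
\end{proof}

The lower bound follows from two lemmas. Say that a set is \emph{$\beta$-good} if $\beta\le4$ or the set is $e^{-11\beta^2}$-rich. The first lemma finds a family of separated good sets.

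\begin{lem}\label{lem:blocks}
In any $n$-vertex tournament, with $(\log n)^{20}\le m\le n$, there are an integer $1\le J\le L$, a number $\beta>0$, disjoint sets $Y_1,\dots,Y_J$ and a family $\mathcal X$ of fewer than $J$ sets such that
\begin{enumerate}
\item $J\beta^2\ge L/400$ and $\beta^2\le L/100$;
\item each $Y_j$ is $\beta$-good;
\item any two of the $Y_j$ are separated by a member of $\mathcal X$;
\item each $Y_j$ and each member of $\mathcal X$ has size at least $e^{10\beta^2}m/3$.
\end{enumerate}
\end{lem}

The second lemma deals with a single good set. It is important that its conclusion holds whatever we do in the rest of the tournament.

\begin{lem}\label{lem:one}
Let $0<\beta\le\log n$, let $r$ be an integer with $(\log n)^{10}\le r\le\mu$, and let $Y$ be a $\beta$-good set with $|Y|\ge320e^{10\beta^2}\mu$. Then there is a random pair $(w,q)$, consisting of a list $w=(w_1,\dots,w_r)\in Y^r$ and a function $q:Y\to[0,1/100]$ with $\sum_vq(v)\le2\mu$, which has the following property.

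Fix any weighting $p_0$ which is at most $1/4$ on $Y$. Let $p$ be equal to $1$ on $\{w_1,\dots,w_r\}$, to $p_0+q$ on the rest of $Y$, and to $p_0$ outside $Y$. Then for all $i\ne j$, the probability (over $w$, $q$ and $U_p$) that $w_i$ and $w_j$ collide is $O(\sqrt r/(\beta\mu))$.
\end{lem}

\begin{proof}[Proof of the lower bound, given Lemmas~\ref{lem:blocks} and~\ref{lem:one}]
Apply Lemma~\ref{lem:blocks}, and let
\[
\mu=\frac{m}{1000J},\qquad r=\lfloor(\beta\mu)^{2/3}\rfloor,\qquad k=Jr.
\]
We have $1/400\le\beta^2\le L/100$ and $\mu=\Omega((\log n)^{19})$. So $(\log n)^{10}\le r\le\mu$, and each $Y_j$ satisfies the hypotheses of Lemma~\ref{lem:one}. Also $k=\Theta((J\beta^2m^2)^{1/3})$, and hence
\[
k=\Omega\big((m^2L)^{1/3}\big)\qquad\text{and}\qquad k\le(mL)^{2/3}=o(m).
\]

Independently for each $j$, draw a list and a function $q_j$ on $Y_j$ as in Lemma~\ref{lem:one}, and extend $q_j$ by zero. Together the lists have $k$ entries; let $W$ be the set of vertices appearing in them. Independently, choose $t_X$ uniformly from $[1,2]$ for each $X\in\mathcal X$, and let
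\[
q_0(v)=\sum_{X\in\mathcal X:\,v\in X}\frac{t_X\mu}{|X|}\le\frac{6}{1000}.
\]
Define $p$ to be $1$ on $W$ and $q_0+q_1+\dots+q_J$ elsewhere. Then $p\le1/2$ outside $W$, and $\sum_vp(v)\le k+4J\mu\le m/10$.

Consider two entries of the same list. Conditioning on the other lists, on their functions $q_j$ and on the $t_X$, we see from Lemma~\ref{lem:one} that they collide with probability $O(\sqrt r/(\beta\mu))=O(1/r)$.

Now consider entries $u,u'$ of different lists, and let $X\in\mathcal X$ separate the corresponding sets. Condition on all the lists and parameters except $t_X$, and let $Z=d_{U_p}(u)-d_{U_p}(u')$. Since $|W|\le|X|/20$, we have $|d_{X\setminus W}(u)-d_{X\setminus W}(u')|\ge|X|/20$. So, given $t_X$, the mean of $Z$ is an affine function of $t_X$ whose slope is at least $\mu/20$ in absolute value, and the variance of $Z$ lies between $\mu/40$ and $m$.

The mean has absolute value at most $\sqrt m\log m$ with probability $O(\sqrt m\log m/\mu)$. In that case $\Pr(Z=0\mid t_X)=O(1/\sqrt\mu)$ by Lemma~\ref{lem:atom}. Otherwise $\Pr(Z=0\mid t_X)\le1/m$ by Bernstein's inequality. Thus $u$ and $u'$ collide with probability
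\[
O\big(L^{3/2}(\log m)/m\big)=o(1/k),
\]
where we used $k\le(mL)^{2/3}$ and $m\ge(\log n)^{20}$.

Altogether the expected number of colliding pairs of entries is $O(Jr^2/r+k^2/k)=O(k)$. By Markov's inequality there is an outcome with $O(k)$ colliding pairs and $|U_p|\le m$. By the Cauchy--Schwarz inequality, the $k$ entries then have $\Omega(k)$ distinct scores in $U_p$. As $W\subseteq U_p$, this completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:blocks}}

Define $\beta_d>0$ by $\beta_d^2=(3/4)^dL/100$. We build a binary tree of vertex sets, with $V$ as its root at depth $0$. A set $Y$ at depth $d$ is a leaf if it is $\beta_d$-good. Otherwise $\beta_d>4$, and we apply Lemma~\ref{lem:split} with $\rho=e^{-11\beta_d^2}$. This gives two children $Y',Y''$ and a set $X$ separating them, all of size at least $e^{-12\beta_d^2}|Y|$.

Since $12\sum_d\beta_d^2=0.48L$, every set that arises has size at least
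\[
ne^{-0.48L}=me^{0.52L-1}\ge e^{L/10}m/3.
\]
(The same estimate shows that $\rho|Y|\ge20$ at every step.) The tree is finite because $\beta_d\to0$.

Let $n_d$ be the number of leaves at depth $d$. Then $\sum_dn_d2^{-d}=1=\sum_{d\ge0}\frac14(3/4)^d$, so there is $d$ with $n_d\ge\frac14(3/2)^d$. Let $\beta=\beta_d$ and $J=\lceil\frac14(4/3)^d\rceil\le n_d$, and let $Y_1,\dots,Y_J$ be any $J$ leaves at depth $d$. Properties 1, 2 and 4 are immediate. If $d=0$ then $J=1$. Otherwise $\beta_{d-1}>4$, so $(4/3)^{d-1}<L/1600$. In both cases $J\le L$.

Finally, at most $J-1$ nodes of the tree occur as the lowest common ancestor of two of the $Y_j$. The separating sets chosen at these nodes form a family $\mathcal X$ with property 3.\qed

\subsection{Proof of Lemma~\ref{lem:one}}

Let $N=|Y|$ and $\Lambda=(\log n)^2\le N^{1/5}$, and define $\omega$ and $D^*$ as before Lemma~\ref{lem:omega}. Choose $w_1,\dots,w_r$ uniformly from $Y$, and $\eta_1,\dots,\eta_r,\xi_1,\dots,\xi_r$ uniformly from $[-1,1]$, all independently. Write $W=\{w_1,\dots,w_r\}$. For $v\in Y$ let
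\[
g_v=\frac1{\sqrt r}\sum_{i=1}^r\eta_i\,\omega(w_i,v)\sigma(w_i,v),\qquad
h_v=\frac1{\sqrt r}\sum_{i=1}^r\xi_i\,\sigma(w_i,v).
\]
For real $x$, let $\phi(x)=e^{\beta\bar x}$, where $\bar x$ is the point of $[-5\beta,5\beta]$ nearest to $x$. Let $\lambda$ be the least integer power of $2$ which is at least $\sum_{v\in Y}\phi(h_v)$. We take $q=q'+q''$, where
\[
q'(v)=\frac\mu N\Big(\frac12+\frac{\arctan g_v}{\pi}\Big),\qquad q''(v)=\frac{\mu\,\phi(h_v)}{\lambda},
\]
except that $q''=0$ if $\beta\le4$. Each of $q',q''$ has sum at most $\mu$, and is at most $e^{10\beta^2}\mu/N\le1/320$ at every vertex, as required.

By symmetry it suffices to consider the pair $w_1,w_2$. Write
\[
\Delta=\Delta(w_1,w_2)\cap Y,\qquad D^*=D^*(w_1,w_2),\qquad \Omega=\sum_{v\in\Delta\setminus W}\omega(w_1,v).
\]
Let $\mathcal A$ be the event that $w_1\ne w_2$, that $\Omega\ge D^*/2$, and that $\frac1r\sum_i\omega(w_i,v)^2\le6$ for all $v\in Y$. It depends only on the list $w$.

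\begin{claim*}
The following hold.
\begin{enumerate}
\item $\mathcal A$ fails with probability $O(\sqrt r/N)$.
\item Given any $w$ satisfying $\mathcal A$ and any $\xi$, the collision probability is $O\big(\frac{\sqrt r}{\mu}\cdot\frac{N}{D^*}\big)$.
\item If $\beta>4$, there is an event $\mathcal B$, determined by $w$ and $\xi$, such that $\Pr(\mathcal B)=O(e^{-\beta^2})$ and
\[
\Pr(w_1\text{ and }w_2\text{ collide, and }\mathcal B\text{ fails})=O\big(\sqrt r/(\beta\mu)\big).
\]
\end{enumerate}
\end{claim*}

First we deduce the lemma. If $\beta\le4$, let $\mathcal B$ be the whole probability space. In either case $\Pr(\mathcal B)^{1/5}=O(1/\beta)$, and also $(\log N)/\Lambda=O(1/\beta)$. By part 2 of the claim and part 3 of Lemma~\ref{lem:omega}, the probability that there is a collision and both $\mathcal A$ and $\mathcal B$ hold is
\[
O\Big(\frac{\sqrt r}{\mu}\Big)\cdot\E\Big[\one_{\mathcal B}\one_{w_1\ne w_2}\frac N{D^*}\Big]=O\Big(\frac{\sqrt r}{\beta\mu}\Big).
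\]
The remaining cases are covered by parts 1 and 3 of the claim, since $N\ge\beta\mu$.

\begin{proof}[Proof of claim]
For the first part, the variables $\omega(w_i,v)^2$ lie in $[0,\Lambda^2]$ and have mean at most $5$, by Lemma~\ref{lem:omega}. By Hoeffding's inequality, their average exceeds $6$ for some $v$ with probability at most $N\exp(-2r/\Lambda^4)\le1/N$. Also by Lemma~\ref{lem:omega}, we have $\Pr(D^*<8\Lambda)\le64/N$, and this includes the case $w_1=w_2$.

Now condition on $w_1,w_2$ with $D^*\ge8\Lambda$. We have $D^*-\Omega\le2\Lambda+S$, where $S=\sum_{i\ge3}\omega(w_1,w_i)\one_{w_i\in\Delta}$. The sum $S$ has mean at most $rD^*/N\le D^*/8$ and variance at most $r\Lambda D^*/N$. If $\Omega<D^*/2$ then $S>D^*/4$, which by Chebyshev's inequality has probability at most $64r\Lambda/(ND^*)$. Averaging over $w_1,w_2$ with part 3 of Lemma~\ref{lem:omega} gives $O(r\Lambda/N^2)=O(\sqrt r/N)$.

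\medskip
For the second part, condition also on $\eta_2,\dots,\eta_r$, and view $p$ as a function of $t=\eta_1$. Each $p(v)$ is constant or moves in the direction of $\sigma(w_1,v)$, so this family favours $w_1$ over $w_2$. Let $g^-_v$ be $g_v$ without its first term. Since $2\Lambda^2\le r$, we have $1+g_v^2\le2(1+(g^-_v)^2)$. So we may apply Lemma~\ref{lem:russo} with
\[
R=\frac{\mu}{2\pi N\sqrt r}\sum_{v\in\Delta\setminus W}\frac{\omega(w_1,v)}{1+(g_v^-)^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac1R\le\frac{2\pi N\sqrt r}{\mu\,\Omega^2}\sum_{v\in\Delta\setminus W}\omega(w_1,v)\big(1+(g^-_v)^2\big).
\]
Now average over $\eta_2,\dots,\eta_r$. As $\mathcal A$ holds, $\E(g_v^-)^2\le2$ for each $v$. So the collision probability is at most $6\pi N\sqrt r/(\mu\Omega)\le12\pi N\sqrt r/(\mu D^*)$.

\medskip
For the third part, let $h^-_v$ be $h_v$ without its first two terms. Put $\phi_v=\phi(h^-_v)$ and $\Phi=\sum_{v\in Y}\phi_v$, and note that $\phi_v\le e^{5\beta^2}\le e^{10\beta^2}\Phi/N$. Call $v$ \emph{active} if $|h^-_v|\le5\beta-1$. Let $\mathcal B$ be the event that the active vertices of $\Delta\setminus W$ have total $\phi_v$-weight less than $\Phi/160$. This event does not depend on $\xi_1,\xi_2$ or $\eta$.

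To bound $\Pr(\mathcal B)$, first condition on $w_1$ and on all $w_i,\xi_i$ with $i\ge3$. This fixes the $\phi_v$, while $w_2$ remains uniform in $Y$. One of $Y\cap\Gamma(w_1)$ and $Y\setminus\Gamma(w_1)$ has weight at least $\Phi/2$. Call it $Y^\circ$, and let $X_s=\{v\in Y^\circ:\phi_v>s\}$, so that $\int_0^\infty|X_s|\,ds\ge\Phi/2$.

Let $\rho=e^{-11\beta^2}$. The values of $s$ with $|X_s|<\rho N$ contribute at most $\rho Ne^{5\beta^2}\le\Phi/4$ to this integral. For each other $s$, the vertex $w_1$ beats all or none of $X_s$. So by richness, $|X_s\cap\Delta|\ge|X_s|/10$ with probability at least $1-\rho$. By Markov's inequality, with probability at least $1-2\rho$ we therefore have
\[
\sum_{v\in\Delta}\phi_v\ge\int_0^\infty|X_s\cap\Delta|\,ds\ge\frac1{10}\cdot\frac12\cdot\frac\Phi4=\frac\Phi{80}.
\]
The set $W$ always has weight at most $re^{10\beta^2}\Phi/N\le\Phi/320$. By Hoeffding's inequality, each vertex is inactive with probability at most $2e^{-(5\beta-1)^2/2}\le2e^{-11\beta^2}$. So by Markov's inequality, the inactive vertices have weight more than $\Phi/320$ with probability at most $640e^{-\beta^2}$. Combining these estimates gives $\Pr(\mathcal B)=O(e^{-\beta^2})$.

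Finally, condition on all the variables except $t=\xi_1$, and suppose that $\mathcal B$ fails. Since $2\beta/\sqrt r\le1/3$, each ratio $\phi(h_v)/\phi_v$ stays in $[e^{-1/3},e^{1/3}]$ as $t$ varies. Hence $\lambda$ takes at most two values, both at most $3\Phi$.

For each of these values, consider the family of weightings obtained by holding $\lambda$ fixed at that value for all $t$. (These are weightings, since $q''$ is still at most $1/320$.) The family favours $w_1$ over $w_2$. At an active vertex $v\in\Delta\setminus W$ we have $|h_v|<5\beta$ for all $t$, and so
\[
\Big|\frac{d}{dt}p(v)\Big|=\frac{\beta\mu\,\phi(h_v)}{\lambda\sqrt r}\ge\frac{\beta\mu}{5\sqrt r}\cdot\frac{\phi_v}{\Phi}.
\]
Thus Lemma~\ref{lem:russo} applies with $R=\beta\mu/(800\sqrt r)$. For every $t$ the actual weighting agrees with one of these at most two families, so the collision probability is at most $2/R=O(\sqrt r/(\beta\mu))$.
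\end{proof}

This completes the proof of Lemma~\ref{lem:one}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:all}.

\section{Concluding remarks}

We have shown that, up to a constant factor, no tournament has fewer distinct scores in its subtournaments than a random one. We made no attempt to optimise the constants. It would be interesting to know whether $f(n,n)/n^{2/3}$ tends to a limit, and whether random tournaments are asymptotically extremal.

For $m\le\log_2n$ we have $f(n,m)=m$, and Theorem~\ref{thm:all} covers $m\ge(\log n)^{20}$. We expect the formula in Theorem~\ref{thm:all} to hold between these ranges too, but have not proved it. The exponent $20$ could be lowered with more care. Reaching $m=O(\log n)$ seems to need a different way of combining the sets $Y_j$, because a constant proportion of the vertices must then have distinct scores.

Finally, one can ask the same questions for oriented graphs with a given independence number, tournaments being the case where this number is $1$. Lemma~\ref{lem:ball} has a straightforward analogue there. However, the results of \cite{LP23,LP24} for graphs suggest that finding the correct dependence on the independence number will require more than this.

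\end{document}
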